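\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[$\theta$-convolution bodies with small $\theta$]{The sharp Brunn--Minkowski inequality for $\theta$-convolution bodies with small $\theta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi_n(\theta)$ be the largest constant such that
$$
|K+_\theta L|^{\frac1n}\geq\varphi_n(\theta)\big(|K|^{\frac1n}+|L|^{\frac1n}\big)
$$
for all convex bodies $K,L\subseteq\R^n$. Its value is known on an interval ending at $\theta=1$, where simplices are extremal. In every dimension $n\geq3$ we determine it on an interval starting at $\theta=0$, and we show that the extremal pairs there are exactly the translates of a common ellipsoid. The restriction on the dimension is necessary: in the plane, ellipses are not extremal for any $0<\theta<1$.
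\end{abstract}

\maketitle

\section{Introduction}

The Minkowski sum of two convex bodies $K,L\subseteq\R^n$ is the support of the function $g_{K,L}(z)=|K\cap(z-L)|$, and the Brunn--Minkowski inequality bounds its volume from below:
\begin{equation}\label{eq:BM}
|K+L|^{\frac1n}\geq|K|^{\frac1n}+|L|^{\frac1n}.
\end{equation}
The super-level sets of $g_{K,L}$ are the $\theta$-convolution bodies
$$
K+_\theta L=\{z\in K+L:\ g_{K,L}(z)\geq\theta M(K,L)\},\qquad M(K,L)=\max g_{K,L}.
$$
Alonso-Guti\'errez, Jim\'enez and Villa \cite{AJV} asked for the largest function $\varphi_n$ for which
\begin{equation}\label{eq:problem}
|K+_\theta L|^{\frac1n}\geq\varphi_n(\theta)\big(|K|^{\frac1n}+|L|^{\frac1n}\big)
\end{equation}
always holds, and they obtained $\varphi_n(\theta)\geq1-\theta^{1/n}$. Alonso-Guti\'errez and Mart\'in Go\~ni \cite{AM} showed that $\varphi_n(\theta)=\frac12\binom{2n}{n}^{1/n}(1-\theta^{1/n})$ for $\theta\geq(3/4)^n$, with opposite simplices as extremal pairs. Mart\'in Go\~ni \cite{M} extended this to an interval containing $[(2/3)^n,1]$. Below that interval he proved $\varphi_n(\theta)\geq1-\beta_n\theta^{1/n}$ for some $\beta_n\in(\frac12,1)$, and he observed that Euclidean balls give a smaller ratio than simplices when $\theta$ is small.

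We find the exact value of $\varphi_n$ near $0$, where \eqref{eq:problem} is a refinement of \eqref{eq:BM}. Let $B$ be the Euclidean unit ball and $\omega_n=|B|$. Then $B+_\theta B=2b_n(\theta)B$, where $b_n(\theta)$ is defined by
$$
2\omega_{n-1}\int_{b_n(\theta)}^1(1-t^2)^{\frac{n-1}2}\,dt=\theta\,\omega_n .
$$

\begin{thm}\label{thm:main}
For every $n\geq3$ there exists $\theta_n>0$ such that, for all $0<\theta\leq\theta_n$ and all convex bodies $K,L\subseteq\R^n$,
$$
|K+_\theta L|^{\frac1n}\geq b_n(\theta)\big(|K|^{\frac1n}+|L|^{\frac1n}\big).
$$
Equality holds if and only if $K$ and $L$ are translates of the same ellipsoid. In particular, $\varphi_n=b_n$ on $[0,\theta_n]$.
\end{thm}

\begin{thm}\label{thm:plane}
For every $0<\theta<1$ we have $\varphi_2(\theta)<b_2(\theta)$.
\end{thm}

\begin{rmk}
For $n\geq3$, Theorem \ref{thm:main} gives
$$
1-\varphi_n(\theta)\sim\frac12\left(\frac{(n+1)\omega_n}{2\omega_{n-1}}\,\theta\right)^{\frac2{n+1}}\qquad(\theta\to0),
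$$
whereas the earlier bounds are of order $\theta^{1/n}$. For a fixed smooth symmetric body $K=L$, the term of order $\theta^{2/(n+1)}$ in $|K+_\theta K|$ is given by the affine surface area \cite{Schm}. So the theorem reduces to \eqref{eq:BM} at order zero and, for such bodies, to the affine isoperimetric inequality at the next order. An expansion for fixed bodies cannot prove it, because $\theta_n$ must be independent of $K$ and $L$.
\end{rmk}

\begin{rmk}
By Riesz's rearrangement inequality, balls minimize the averages $\int_0^s|\{g_{K,L}\geq t\}|\,dt$ for given volumes in every dimension (see also \cite{Ki}). Theorem \ref{thm:plane} shows that this need not pass to a single level. It complements the result of Haddad \cite{H} that ellipses do not \emph{maximize} the area of convolution bodies.
\end{rmk}

\begin{rmk}
These results do not determine $\varphi_n$ on all of $[0,1]$. The number $\theta_n$ comes from a compactness argument, and we do not treat the values between $\theta_n$ and the interval of \cite{M}.
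\end{rmk}

The main ingredient is an inequality for bodies near the ball. If $|K|=|L|=\omega_n$, put
$$
E_\theta(K,L)=\{z\in\R^n:\ g_{K,L}(z)\geq\theta\omega_n\}.
$$
We call such a pair \emph{normalized} if both centroids are at the origin and $\int_Kx\otimes x\,dx+\int_Lx\otimes x\,dx$ is a multiple of the identity. We write $\rho_K$ for the radial function and $\|\cdot\|$ for the $L^2$ norm with respect to the uniform probability $\sigma$ on $S^{n-1}$.

\begin{thm}\label{thm:local}
For every $n\geq3$ there exist $\eta_n,c_n>0$ with the following property. If $0<\theta\leq\eta_n$ and $K,L$ is a normalized pair of convex bodies within Hausdorff distance $\eta_n$ of $B$, then
$$
|E_\theta(K,L)|\geq|E_\theta(B,B)|+c_n\Big(\theta^{\frac2{n+1}}\|\rho_K+\rho_L-2\|^2+\|\rho_K-\rho_L\|^2\Big).
$$
\end{thm}

This is in the spirit of Fuglede's theorem on nearly spherical domains \cite{F}. However, $K$ and $L$ may be polytopes whose facets have the size of the lens $K\cap(z-L)$, so a Taylor expansion of $g_{K,L}$ is not available. We estimate the lens by its part inside a cylinder, which gives a bound that is linear in the heights of the two boundaries. We then write this bound as an average over translates of $K$ and $L$, and use that all translates have the same volume.

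Section \ref{sec:prelim} contains the notation and three lemmas. Theorem \ref{thm:local} is proved in Section \ref{sec:local}. In Section \ref{sec:steiner} we show that almost extremal pairs are close to ellipsoids, and Section \ref{sec:final} contains the proofs of Theorems \ref{thm:main} and \ref{thm:plane}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Convex bodies are compact and have non-empty interior; standard facts about them can be found in \cite{Sch}. Throughout,
$$
d=n-1,\qquad b=b_n(\theta),\qquad r=\sqrt{1-b^2},\qquad s=\theta\omega_n,\qquad \kappa=\frac{r^2}{n+1}.
$$
For $u\in S^{n-1}$, let $D_u=rB\cap u^\perp$ and let $a_u$ be the orthogonal projection of $a\in\R^n$ onto $u^\perp$. A uniform random point of $D_u$ has covariance $\kappa I$ on $u^\perp$. Computing the volume of $B\cap(2bu-B)$ along lines parallel to $u$ gives
\begin{equation}\label{eq:s}
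\frac s{2|D_u|}=\frac1{|D_u|}\int_{D_u}\sqrt{1-|v|^2}\,dv-b=\kappa+O(r^4).
\end{equation}
In particular, $r^2$ is comparable to $\theta^{2/(n+1)}$. The letters $c,C$ denote positive constants that may change from line to line. They depend only on $n$ unless we say otherwise.

\subsection{The generalized covariogram function}
The function $g_{K,L}$ is continuous, its integral is $|K||L|$, and $g_{K,L}^{1/n}$ is concave on $K+L$. Consequently $t\mapsto|K+_{t^n}L|^{1/n}$ is concave on $[0,1]$ (see \cite{AJV} and \cite[Lemma 3.1]{M}).

For $v\in u^\perp$ put
$$
f_K(u,v)=\max\{t:\ v+tu\in K\},\qquad H_u(v)=f_K(u,v)+f_L(u,-v).
$$
These functions are concave in $v$, and $f_K(u,0)=\rho_K(u)$.

\begin{lemma}\label{lem:cyl}
Let $D\subseteq K\cap(-L)\cap u^\perp$ have positive $d$-dimensional measure. Suppose that $\lambda\geq f_K(u,v)$ and $\lambda\geq f_L(u,-v)$ for all $v\in D$. Then
$$
g_{K,L}(\lambda u)\geq\int_D(H_u-\lambda)_+\,dv .
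$$
In particular, $g_{K,L}(\lambda u)\geq s$ if moreover $\lambda=|D|^{-1}\big(\int_DH_u\,dv-s\big)$.
\end{lemma}

\begin{proof}
Let $v\in D$. The point $v+tu$ lies in $K$ for $0\leq t\leq f_K(u,v)$, and in $\lambda u-L$ for $\lambda-f_L(u,-v)\leq t\leq\lambda$. The intersection of these intervals has length $(H_u(v)-\lambda)_+$.
\end{proof}

In all our applications $K$ and $L$ are close to one body $X$ with $0\in\operatorname{int}X$, the set $D$ is close to the origin, and $\lambda$ is close to $2\rho_X(u)$. The hypotheses are then satisfied.

\subsection{Averages over translates}
Let $\nu_x$ be the measure on $\R^n$ with density $\pi^{-1}(x-|a|^2)^{-1/2}$ on $\{|a|^2<x\}$. Its image under $a\mapsto a_u$ is Lebesgue measure on $\sqrt x\,B\cap u^\perp$. Thus $\nu=\nu_{r^2}/|D_u|$ projects onto the uniform probability on $D_u$ for all $u$ simultaneously. We need a weighted version of this property. Put
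$$
t_a(u)=\rho_{B-a}(u)=\sqrt{1-|a_u|^2}-\langle a,u\rangle .
$$

\begin{lemma}\label{lem:mu}
For $r\leq\frac12$ there is an $O(n)$-invariant signed measure $\mu$ on $rB$ such that, for every $u\in S^{n-1}$, the map $a\mapsto a_u$ sends
\begin{enumerate}
\item[(i)] $t_a(u)^d\,d\mu(a)$ to the uniform probability on $D_u$;
\item[(ii)] $|\mu-\nu|$ to a measure bounded by $Cr^2$ times that probability.
\end{enumerate}
Moreover, for $0\leq l\leq n$,
\begin{equation}\label{eq:moments}
\int t_a(u)^l\,d\mu(a)=1+\frac\kappa2\big(d-l(n-l)\big)+O(r^3).
\end{equation}
\end{lemma}

\begin{proof}
The image of $t_a(u)^d\,d\nu_x(a)$ has density $k(x,|v|^2)$ on $\{|v|^2<x\}$, where
$$
k(x,y)=\frac1\pi\int_0^\pi\big(\sqrt{1-y}-\sqrt{x-y}\cos\phi\big)^d\,d\phi .
$$
Odd powers of $\sqrt{x-y}$ integrate to zero, so $k$ is smooth. Also $k(y,y)=(1-y)^{d/2}$. The equation
$$
b^{-d}k(r^2,y)+\int_y^{r^2}k(x,y)h(x)\,dx=1,\qquad0\leq y\leq r^2,
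$$
holds at $y=r^2$. Its derivative in $y$ is a Volterra equation of the second kind, so it has a continuous solution with $|h|\leq C$. Then
$$
\mu=\frac1{|D_u|}\Big(b^{-d}\nu_{r^2}+\int_0^{r^2}h(x)\nu_x\,dx\Big)
$$
satisfies (i) and (ii). By (ii), $\int(t_a-1)\,d\mu=-d\kappa/2+O(r^3)$ and $\int(t_a-1)^2\,d\mu=\kappa+O(r^3)$. Hence $\int t_a^l\,d\mu=\mu(\R^n)-\frac\kappa2l(n-l)+O(r^3)$. By (i) this equals $1$ when $l=d$, which gives \eqref{eq:moments}.
\end{proof}

\subsection{Spherical harmonics}
The symbols $\nabla$, $\dv$ and $\Delta$ refer to the sphere, and $\nabla_0^2$ is the traceless part of the Hessian. A spherical harmonic $Y$ of degree $k$ satisfies $-\Delta Y=\lambda_kY$, where $\lambda_k=k(k+n-2)$. Bochner's formula gives
\begin{equation}\label{eq:bochner}
\|\nabla^2_0Y\|^2=\frac{d-1}d\,\lambda_k(\lambda_k-d)\|Y\|^2 .
\end{equation}
Harmonics of different degrees are orthogonal for every $O(n)$-invariant bilinear form. Given $u$, let $\xi$ be uniform on $S^{n-1}\cap u^\perp$ and put $w^\pm=bu\pm r\xi$.

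\begin{lemma}\label{lem:rim}
Let $n\geq3$. If $r$ is small enough, then every spherical harmonic $Y$ of degree $k\geq2$ satisfies
\begin{align*}
\int\Var_\xi\big(Y(w^+)+Y(w^-)\big)\,d\sigma(u)&\geq c\min\{kr,1\}^4\|Y\|^2,\\
\int\Var_\xi\big(Y(w^+)-Y(w^-)\big)\,d\sigma(u)&\geq c\min\{kr,1\}^2\|Y\|^2 .
\end{align*}
\end{lemma}

\begin{proof}
Let $\|Y\|=1$ and $r=\sin\alpha$. Averaging over geodesic spheres of radius $\alpha$ multiplies $Y$ by the normalized Gegenbauer polynomial $\gamma_k(\alpha)=\E(\cos\alpha+i\xi_1\sin\alpha)^k$, where $\xi_1$ is a coordinate of $\xi$. The two integrals therefore equal
$$
2\big(1+\gamma_k(2\alpha)-2\gamma_k(\alpha)^2\big)\qquad\text{and}\qquad2\big(1-\gamma_k(2\alpha)\big).
$$
It suffices to consider sequences along which $\alpha\to0$ and $k\alpha\to x\in[0,\infty]$.

If $x=\infty$, both expressions tend to $2$, because $|\gamma_k(\alpha)|\leq C(k\alpha)^{-(n-2)/2}$ for $\alpha\leq\pi/2$ \cite[Theorem 7.32.2]{Sz}. If $0<x<\infty$, they tend to $4\Var\cos(x\xi_1)$ and $4\E\sin^2(x\xi_1)$. These are positive, since $\xi_1$ has a density when $n\geq3$.

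Let $x=0$. On each great circle, $Y$ is a trigonometric polynomial of degree at most $k$. Hence
$$
Y(w^+)+Y(w^-)=2Y(u)+\alpha^2\nabla^2Y(\xi,\xi),\qquad Y(w^+)-Y(w^-)=2\alpha\langle\nabla Y,\xi\rangle,
$$
up to errors whose $L^2$ norms are $O(k^4\alpha^4)$ and $O(k^3\alpha^3)$, respectively. Since $\Var_\xi\nabla^2Y(\xi,\xi)=\frac2{d(d+2)}|\nabla_0^2Y|^2$, the claim follows from \eqref{eq:bochner} and $\|\nabla Y\|^2=\lambda_k$.
\end{proof}

\section{Convolution bodies of convex bodies close to the ball}\label{sec:local}

In this section $o(1)$ denotes a quantity that tends to $0$, uniformly in all other variables, as $\theta$ and the Hausdorff distances from $K$ and $L$ to $B$ tend to $0$.

\begin{proof}[Proof of Theorem \ref{thm:local}]
Write $K_+=K$, $K_-=L$, $E=E_\theta(K,L)$ and $\rho_{K_\pm}=1+p\pm q$. By convexity, $p$ and $q$ have Lipschitz norm $o(1)$, and $f_{K_\pm}(u,\cdot)$ is $o(1)$-Lipschitz on any centered ball of radius $o(1)$. We have to show that
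$$
\Gamma:=\int(\rho_E/2)^n\,d\sigma-b^n\geq c\big(r^2\|p\|^2+\|q\|^2\big).
$$

\medskip\noindent\emph{Step 1. Smooth and rough parts.}
Let $p_k,q_k$ be the components of degree $k$. In polar coordinates, the normalization says that $\int\rho_{K_\pm}^n\,d\sigma=1$, that $\rho_{K_\pm}^{n+1}$ has no component of degree $1$, and that $\rho_K^{n+2}+\rho_L^{n+2}$ has none of degree $2$. Adding and subtracting these relations,
\begin{equation}\label{eq:low}
\|p_0\|+\|p_1\|+\|p_2\|=o(\|p\|+\|q\|),\qquad\|q_0\|+\|q_1\|=o(\|q\|).
\end{equation}
Put $\bar p=e^{r^2\Delta}p$ and $\bar q=e^{r^2\Delta}q$. Let $P$ be the part of $\bar p$ of degree at least $3$, and $Q$ the part of $\bar q$ of degree at least $2$. Define
\begin{align*}
N^2&=r^2\|\nabla P\|^2+\|Q\|^2,\\
R^2&=\sum_{k\geq1}\Big(\min\{kr,1\}^4\|p_k\|^2+\min\{kr,1\}^2\|q_k\|^2\Big).
\end{align*}
Comparing multipliers gives
\begin{equation}\label{eq:R}
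\|p-\bar p\|+r^2\|\nabla\bar p\|+r^2\|\nabla^2\bar p\|+\|q-\bar q\|+r\|\nabla\bar q\|\leq CR.
\end{equation}
Together with \eqref{eq:low}, this yields
\begin{equation}\label{eq:pq}
r\|p\|+\|q\|\leq C(N+R).
\end{equation}
So it is enough to prove $\Gamma\geq c(N^2+R^2)$.

We will also use that, for $v\in D_u$ and $w=\sqrt{1-|v|^2}\,u+v$,
\begin{equation}\label{eq:height}
f_{K_\pm}(u,v)=\sqrt{1-|v|^2}+\big(1+o(r)\big)(p\pm q)(w).
\end{equation}
To see this, write the point $v+f_{K_\pm}(u,v)u$ as $\rho w'$ with $w'\in S^{n-1}$. Then
$$
f_{K_\pm}(u,v)=\sqrt{\rho^2-|v|^2}=\sqrt{1-|v|^2}+(1+O(r^2))(\rho-1).
$$
Moreover $|w-w'|\leq Cr|\rho-1|$, so $|\rho_{K_\pm}(w)-\rho|=o(r)|\rho-1|$.

\medskip\noindent\emph{Step 2. A family of cylinders.}
Let $\psi$ be a smooth function on $S^{n-1}$, and let $A$ be a smooth field of symmetric traceless maps $A(u):u^\perp\to u^\perp$. Assume that
\begin{equation}\label{eq:adm}
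\|\psi\|_{C^2}+\|A\|_\infty+r\|\nabla A\|_\infty=o(1),\qquad\|\psi\|_{H^2}+r\|A\|_{H^1}\leq CN .
\end{equation}
For $v\in D_u$ put
$$
y^\pm(u,v)=f_{K_\pm}\big(u,\pm\nabla\psi(u)+v+A(u)v\big)-\sqrt{1-|v|^2}.
$$
Let $m(u)$ be the mean of $y^\pm(u,v)$ over $v\in D_u$ and the two signs, and let $\tilde y=y^\pm-m$. Both $m$ and $\tilde y$ are $o(1)$. We denote by $\E$ the mean over $u$, $v$ and the sign.

Apply Lemma \ref{lem:cyl} to $D=\nabla\psi(u)+(I+A(u))D_u$. Since $A$ is traceless, $\det(I+A)^{-1}=1+(\frac12+o(1))|A|^2$, where $|A|$ is the Hilbert--Schmidt norm. By \eqref{eq:s} we obtain $\rho_E\geq\lambda_{\psi,A}$, where
\begin{equation}\label{eq:lambda}
\frac{\lambda_{\psi,A}}2:=\frac1{2|D|}\Big(\int_DH_u\,dv-s\Big)=b+m-\Big(\frac12+o(1)\Big)\kappa|A|^2 .
\end{equation}

We claim that
\begin{equation}\label{eq:lin}
\Big(\E\big(\tilde y\mp Q(u)-\langle\nabla P(u),v\rangle\big)^2\Big)^{1/2}\leq CR+o(N).
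\end{equation}
Indeed, deleting $\pm\nabla\psi+Av$ from the definition of $y^\pm$ changes it by $o(1)(|\nabla\psi|+r|A|)$. The point $w$ in \eqref{eq:height} is uniformly distributed, so \eqref{eq:height} and \eqref{eq:pq} show that $y^\pm=(p\pm q)(w)$ up to an $L^2$ error $o(N+R)$. By \eqref{eq:R} and Taylor's formula along the geodesic from $u$ to $w$, this equals $\bar p(u)+\langle\nabla\bar p(u),v\rangle\pm\bar q(u)$ up to $CR$. By \eqref{eq:low} and \eqref{eq:pq}, we may replace $\nabla\bar p$ and $\bar q$ by $\nabla P$ and $Q$ at a cost $o(N+R)$. Subtracting the mean over $v$ and the sign proves \eqref{eq:lin}.

\medskip\noindent\emph{Step 3. The volume of the translates.}
For $|a|\leq r$ consider the tangent field $\zeta(u)=\pm\nabla\psi(u)+A(u)a_u$. Its $C^1$ norm is $o(1)$ and its $H^1$ norm is at most $CN$. Since $\nabla a_u=-\langle a,u\rangle I$ and $A$ is traceless,
$$
\dv\zeta=\pm\Delta\psi+\langle\dv A,a_u\rangle .
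$$
On $[\frac12,2]\times S^{n-1}$, the map $(t,u)\mapsto tu+\zeta(u)$ is $C^1$-close to polar coordinates. It is therefore a diffeomorphism onto a set containing the symmetric difference of $B$ and $K_\pm-a$. Its Jacobian is $\det(tI+\nabla\zeta)$. The line $\zeta(u)+\R u$ leaves $B$ at $t=\sqrt{1-|\zeta|^2}$, and it leaves $K_\pm-a$ at
$$
T=t_a(u)+m(u)+\tilde y(u,a_u).
$$
Since $|K_\pm-a|=|B|$,
\begin{equation}\label{eq:vol}
\begin{split}
0&=\int\int_{\sqrt{1-|\zeta|^2}}^{T}\det(tI+\nabla\zeta)\,dt\,d\sigma\\
&=\int\Big(\frac{T^n-1}n+\frac{T^d-1}d\dv\zeta+\frac{|\zeta|^2}2\Big)d\sigma+o(N^2).
\end{split}
\end{equation}
We integrate \eqref{eq:vol} against the measure $\mu$ of Lemma \ref{lem:mu} and average over the sign. We treat the three terms in turn.

For the first term, write
$$
\frac{T^n-1}n=\frac{(t_a+m)^n-1}n+(t_a+m)^d\,\tilde y+\Big(\frac d2+o(1)\Big)\tilde y^2 .
$$
The first summand integrates to $\Theta(m)$, where
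$$
\Theta(x)=\frac1n\int\big((t_a(u)+x)^n-1\big)\,d\mu(a)
$$
does not depend on $u$. For the second summand, note that $(t+m)^d-(1+m)^dt^d$ is a polynomial divisible by $m(1-t)$, and that $1-t_a=\langle a,u\rangle+O(r^2)$. Hence, for some polynomial $\beta$,
$$
(t_a+m)^d=(1+m)^dt_a^d+\beta(m)\langle a,u\rangle+O(r^2|m|).
$$
By Lemma \ref{lem:mu}(i) and the definition of $m$, the function $t_a^d\,\tilde y$ integrates to exactly zero. So does $\langle a,u\rangle\tilde y$, by reflection in $u^\perp$. What remains of the second summand is at most $C(r^3m^2+r\tilde y^2)$ in absolute value.

For the second term, write $\frac1d(T^d-1)=\frac1d((t_a+m)^d-1)+(1+o(1))\tilde y$. The first summand is even in $a_u$ and independent of the sign, so its product with $\dv\zeta$ integrates to zero. The third term gives $(\frac12+o(1))(|\nabla\psi|^2+\kappa|A|^2)$.

By \eqref{eq:lin}, $\E\tilde y^2\leq C(N^2+R^2)$. Using Lemma \ref{lem:mu}(ii), we conclude that
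\begin{equation}\label{eq:Theta}
\begin{split}
\int\Theta(m)\,d\sigma={}&-\frac d2\,\E\tilde y^2-\E\big[\tilde y\,(\pm\Delta\psi+\langle\dv A,v\rangle)\big]\\
&-\frac12\|\nabla\psi\|^2-\frac\kappa2\|A\|^2+o\big(N^2+R^2+r^2\|m\|^2\big).
\end{split}
\end{equation}

Now $\Theta(0)=0$, because $\int t_a^n\,d\sigma=1$ for every $a$, and $\Theta'(0)=1$ by Lemma \ref{lem:mu}(i). So the polynomial $\frac{(b+x)^n-b^n}{nb^d}-\Theta(x)$ has no constant or linear term. By \eqref{eq:moments} its other coefficients are $O(r^2)$, and that of $x^2$ is
$$
\frac d2\Big(\frac1b-\int t_a^{n-2}\,d\mu\Big)=\frac d2\Big(\frac{n+1}2+\frac{n-3}2\Big)\kappa+O(r^3)=\frac{d^2}2\kappa+O(r^3).
$$
Its value at $x=m$ is thus at least $cr^2m^2$, which absorbs the error $o(r^2\|m\|^2)$ in \eqref{eq:Theta}. Combining \eqref{eq:lambda}, \eqref{eq:Theta} and \eqref{eq:lin}, and integrating by parts,
\begin{equation}\label{eq:key}
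\frac1{nb^d}\Big(\int(\lambda_{\psi,A}/2)^n\,d\sigma-b^n\Big)\geq\mathcal Q(\psi,A)-CR(N+R)-o(N^2),
\end{equation}
where
\begin{align*}
\mathcal Q(\psi,A)={}&-\frac d2\|Q\|^2-\int Q\,\Delta\psi\,d\sigma-\frac12\|\nabla\psi\|^2\\
&+\kappa\Big(-\frac d2\|\nabla P\|^2+\int\langle\nabla_0^2P,A\rangle\,d\sigma-\|A\|^2\Big).
\end{align*}

\medskip\noindent\emph{Step 4. Control of the smooth part.}
Choose
$$
\psi=\lambda_2(-\Delta)^{-1}Q,\qquad A=\frac{\lambda_3}2\,\nabla_0^2(-\Delta)^{-1}P .
$$
The gradient estimates for the heat semigroup give $\|P\|_{C^1}+\|Q\|_{C^1}+r\|P\|_{C^2}=o(1)$. Hence \eqref{eq:adm} follows from the Schauder and $L^2$ estimates for $\Delta$.

Since $\lambda_2=2n$, the first line of $\mathcal Q$ is at least $(n-\frac d2)\|Q\|^2$. By \eqref{eq:bochner}, a component $Y$ of $P$ of degree $k\geq3$ contributes to the second line $\kappa\|\nabla Y\|^2$ times
$$
\frac{d-1}d\Big(1-\frac d{\lambda_k}\Big)\Big(\frac{\lambda_3}2-\frac{\lambda_3^2}{4\lambda_k}\Big)-\frac d2\ \geq\ \frac{(d-1)(\lambda_3-d)}{4d}-\frac d2=\frac{2d-3}{2d}.
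$$
Here we used $\lambda_3=3d+6$. The last number is positive because $d\geq2$. Thus $\mathcal Q(\psi,A)\geq cN^2$, and \eqref{eq:key} gives
\begin{equation}\label{eq:smooth}
\Gamma\geq cN^2-CR^2 .
\end{equation}

\medskip\noindent\emph{Step 5. Control of the rough part.}
Fix $u$ and let $\lambda=\rho_E(u)$, so that $g_{K,L}(\lambda u)=s$. Lemma \ref{lem:cyl} with $D=2D_u$ gives
$$
s\geq\int_{D_u}(H_u-\lambda)+\int_{D_u}(\lambda-H_u)_++\int_{2D_u\setminus D_u}(H_u-\lambda)_+ .
$$
The first integral equals $s-|D_u|(\lambda-\lambda_{0,0}(u))$. Since $H_u$ is $1$-Lipschitz on $2D_u$, integration along rays shows that the other two add up to at least
$$
c\,r^{d-1}\,\E_\xi\min\{|H_u(r\xi)-\lambda|,\ r/2\}^2 .
$$
The oscillation of $H_u(r\xi)$ in $\xi$ is less than $r/4$. So either $|H_u(r\xi)-\lambda|\leq r/2$ for all $\xi$, or $|H_u(r\xi)-\lambda|\geq r/4$ for all $\xi$. In both cases the last expectation is at least $\Var_\xi H_u(r\xi)$. Therefore
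$$
\rho_E(u)\geq\lambda_{0,0}(u)+\frac cr\Var_\xi H_u(r\xi).
$$
By \eqref{eq:height} and \eqref{eq:pq}, up to an $L^2$ error $o(N+R)$,
$$
H_u(r\xi)=2b+\big(p(w^+)+p(w^-)\big)+\big(q(w^+)-q(w^-)\big).
$$
The first bracket is even in $\xi$ and the second is odd. The terms with $k=1$ in $R^2$ are $o(N^2+R^2)$, so Lemma \ref{lem:rim} gives
$$
\int\Var_\xi H_u(r\xi)\,d\sigma\geq cR^2-o(N^2).
$$
On the other hand, \eqref{eq:key} with $\psi=0$ and $A=0$ gives $\int(\lambda_{0,0}/2)^n\,d\sigma-b^n\geq-C(N^2+R^2)$. It follows that
\begin{equation}\label{eq:rough}
r\,\Gamma\geq cR^2-o(N^2).
\end{equation}
Adding a large fixed multiple of \eqref{eq:rough} to \eqref{eq:smooth}, we obtain $\Gamma\geq c(N^2+R^2)$.
\end{proof}

\section{Limits of almost extremal pairs}\label{sec:steiner}

Let $\mathcal A$ be the class of convex bodies $X$ for which there are positive numbers $\theta_j\to0$ and convex bodies $K_j,L_j\to X$, all of volume $\omega_n$, such that
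\begin{equation}\label{eq:A}
|E_{\theta_j}(K_j,L_j)|\leq|E_{\theta_j}(B,B)|+o(r_j^2).
\end{equation}
This class is invariant under volume preserving affine maps, and it is closed by a diagonal argument. We will show that for $n\geq3$ it contains only ellipsoids.

In the first three lemmas we fix $X\in\mathcal A$ with $0\in\operatorname{int}X$, together with sequences as above, and we drop the index $j$. Constants may depend on $X$, all statements are for large $j$, and $o(1)$ refers to $j\to\infty$. We write
$$
E=E_\theta(K,L),\qquad W=(K+L)\setminus E,\qquad\mathcal D=|K+L|-2^n\omega_n .
$$
The first lemma is an $L^2$ variant of the stability argument of Figalli, Maggi and Pratelli \cite{FMP}.

\begin{lemma}\label{lem:stab}
After translating $L$ by a vector that tends to $0$, we have
$$
\int(\rho_{K+L}-\rho_K-\rho_L)\,d\sigma\leq C\mathcal D .
$$
\end{lemma}

\begin{proof}
Let $T$ be the Brenier map from $K$ to $L$. By \cite{C1,C2} it is a homeomorphism of $K$ onto $L$. It is smooth in the interior, where $DT$ is symmetric and positive definite with determinant $1$. The map $x\mapsto x+T(x)$ is injective and takes values in $K+L$, so
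$$
\mathcal D\geq\int_K\big(\det(I+DT)-2^n\big)\geq c\int_K\min\{|DT-I|^2,|DT-I|\}.
$$
For the last inequality, note that $\det(I+DT)=2^n\prod_i\cosh(\frac12\log\tau_i)\geq\max_i\tau_i$, where the $\tau_i$ are the eigenvalues of $DT$.

Put $w(x)=T(x)-x-y$, with $y$ chosen so that each coordinate $w_i$ has median $0$ on $K$. Then $|w|\leq C$. The bodies $K$ are uniformly bi-Lipschitz images of $B$, so the $L^1$ Poincar\'e and trace inequalities hold on them with uniform constants. Applied to $w_i|w_i|$, they give
$$
\int_K|w|^2+\int_{\partial K}|w|^2\leq C\int_K|w||DT-I|\leq C\Big(\mathcal D\int_K|w|^2\Big)^{1/2}+C\mathcal D .
$$
Hence the left-hand side is at most $C\mathcal D$. Comparing centroids shows that $y\to0$.

Replace $L$ by $L-y$. Then $x+w(x)\in\partial L$ for $x\in\partial K$, and therefore $\|\rho_K-\rho_L\|^2\leq C\mathcal D$. Finally,
$$
\int\big(\rho_{K+L}^n-(\rho_K+\rho_L)^n\big)\,d\sigma\leq\frac{\mathcal D}{\omega_n}+C\|\rho_K-\rho_L\|^2\leq C\mathcal D ,
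$$
and $\rho_{K+L}\geq\rho_K+\rho_L\geq c$.
\end{proof}

We keep this position of $L$. Next we show that $W$ cannot concentrate in a small set of directions.

\begin{lemma}\label{lem:wet}
For every fixed Borel set $U\subseteq S^{n-1}$ with $\sigma(U)>0$,
$$
|\{z\in W:\ z/|z|\in U\}|\leq C\sigma(U)^{1/n}r^2,
$$
where $C$ does not depend on $U$.
\end{lemma}

\begin{proof}
The mean of $f_K(u,\cdot)$ over $D_u$ equals $\int\rho_{K-a}(u)\,d\nu(a)$. Write it as $\rho_K(u)-h_K(u)$; then $h_K\geq0$ by concavity. Since $|K-a|=|K|$ and $|\rho_{K-a}-\rho_K|\leq Cr$,
$$
0=\iint(\rho_{K-a}^n-\rho_K^n)\,d\nu\,d\sigma=-n\int\rho_K^{n-1}h_K\,d\sigma+O(r^2).
$$
So $\int h_K\,d\sigma\leq Cr^2$, and the same holds for $L$.

Fix $\Lambda\geq1$ and let $E'=E_{\Lambda\theta}(K,L)$. Lemma \ref{lem:cyl} and \eqref{eq:s} give
$$
\rho_{E'}\geq\rho_K+\rho_L-h_K-h_L-C\Lambda r^2.
$$
The function $g_{K,L}^{1/n}$ is concave and vanishes on $\partial(K+L)$, so
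$$
\rho_{K+L}-\rho_E\leq\Lambda^{-1/n}(\rho_{K+L}-\rho_{E'}).
$$
Integrating over $U$ and using Lemma \ref{lem:stab},
\begin{equation}\label{eq:wet}
|\{z\in W:\ z/|z|\in U\}|\leq C\Lambda^{-1/n}\big(\mathcal D+r^2+\Lambda\sigma(U)r^2\big).
\end{equation}
By \eqref{eq:A} we have $|E|\leq2^n\omega_n$, that is, $\mathcal D\leq|W|$. Taking $U=S^{n-1}$ and a large fixed $\Lambda$ in \eqref{eq:wet}, we get $\mathcal D\leq Cr^2$. The choice $\Lambda=1/\sigma(U)$ now proves the lemma.
\end{proof}

Fix $e\in S^{n-1}$. For $x$ in the projection $K|e^\perp$ put $f_K^\pm(x)=f_K(\pm e,x)$, so that
$$
K=\{x+te:\ x\in K|e^\perp,\ -f_K^-(x)\leq t\leq f_K^+(x)\}.
$$
For $0\leq\tau\leq\frac12$, let $K^\tau$ be the convex body obtained by replacing $f_K^\pm$ with $(1-\tau)f_K^\pm+\tau f_K^\mp$. It has the same volume as $K$ and depends continuously on $(K,e,\tau)$. The body $K^{1/2}$ is the Steiner symmetral of $K$.

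\begin{lemma}\label{lem:steiner}
$X^\tau\in\mathcal A$ for every $e$ and $\tau$.
\end{lemma}

\begin{proof}
For almost every $e$, the surface area measure of $X$ vanishes on $e^\perp$. Since $\mathcal A$ is closed, we may assume that $e$ has this property. It suffices to prove
\begin{equation}\label{eq:m}
|E_\theta(K^\tau,L^\tau)|\leq|E|+o(r^2).
\end{equation}

For $z$ in the relative interior of $(K+L)|e^\perp$, put $H^\pm(x)=f_K^\pm(x)+f_L^\pm(z-x)$ on the set where this makes sense. Define $\lambda^\pm$ by $\int(H^\pm-\lambda^\pm)_+=s$. Equivalently,
$$
\lambda^\pm=\sup_D\frac1{|D|}\Big(\int_DH^\pm-s\Big).
$$
On the line $z+\R e$, the chord of $K+L$ is $[-\max H^-,\max H^+]$. The chord of $E$ is contained in $[-\lambda^-,\lambda^+]$, since $g_{K,L}(z\pm te)\leq\int(H^\pm-t)_+$.

Passing to $K^\tau,L^\tau$ replaces $H^\pm$ with $(1-\tau)H^\pm+\tau H^\mp$. By convexity, neither $\max H^++\max H^-$ nor $\lambda^++\lambda^-$ increases. From the first of these facts, on every line the chord of $E$ grows by at most the length of $W$ on that line.

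Fix $0<\varepsilon<\frac12$, and call the line \emph{inner} if $z\in2(1-\varepsilon)(X|e^\perp)$. We claim that, uniformly over inner lines, the chord of $E$ has length at least
\begin{equation}\label{eq:inner}
\lambda^++\lambda^--o(\delta^++\delta^-),\qquad\text{where }\delta^\pm=\max H^\pm-\lambda^\pm .
\end{equation}
There is $c_0=c_0(X,\varepsilon)>0$ such that the chords of $K$ and $L$ over $z/2$ have length at least $c_0$, and such that $g_{K,L}(z_1)\geq c_0$ at some point $z_1$ of the line. By concavity of $g_{K,L}^{1/n}$, it follows that $\delta^\pm=o(1)$. Since $K,L\to X$, we also have $\max H^+-H^+(z/2)=o(1)$.

The set
$$
G=\{x+te:\ \lambda^+-f_L^+(z-x)\leq t\leq f_K^+(x)\}
$$
has volume $s$. It satisfies
$$
G\subseteq K-[0,\delta^+]e,\qquad z+\lambda^+e-G\subseteq L-[0,\delta^+]e.
$$
Let $x_0,y_0$ be the upper endpoints of the chords of $K,L$ over $z/2$, and let $\gamma=\delta^+/c_0$. By convexity,
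$$
(1-\gamma)G+\gamma x_0\subseteq K\cap(z_2-L),\qquad z_2:=(1-\gamma)(z+\lambda^+e)+\gamma(x_0+y_0).
$$
The point $z_2$ lies on our line, at height at least $\lambda^+-o(\delta^+)$, and $g_{K,L}^{1/n}(z_2)\geq(1-\gamma)s^{1/n}$. Put $\gamma'=2\gamma(s/c_0)^{1/n}=o(\gamma)$. Concavity of $g_{K,L}^{1/n}$ gives $(1-\gamma')z_2+\gamma'z_1\in E$, and this point still has height at least $\lambda^+-o(\delta^+)$. The lower endpoint is treated in the same way, which proves \eqref{eq:inner}.

Now $\delta^++\delta^-$ is at most the length of $W$ on the line. So the inner lines contribute at most $o(|W|)=o(r^2)$ to $|E_\theta(K^\tau,L^\tau)|-|E|$.

The set $W$ lies within distance $o(1)$ of $\partial(2X)$. Hence its part on the remaining lines is contained in the cone over
$$
U_\varepsilon=\{u\in S^{n-1}:\ (\rho_X(u)u)|e^\perp\notin(1-2\varepsilon)(X|e^\perp)\}.
$$
By Lemma \ref{lem:wet}, these lines contribute at most $C\sigma(U_\varepsilon)^{1/n}r^2$. By the choice of $e$, $\sigma(U_\varepsilon)\to0$ as $\varepsilon\to0$. This proves \eqref{eq:m}.
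\end{proof}

\begin{lemma}\label{lem:ell}
If $n\geq3$, every body in $\mathcal A$ is an ellipsoid.
\end{lemma}

\begin{proof}
For a convex body $X$ of volume $\omega_n$, let $\eta(X)$ be the Hausdorff distance from $B$ to an affine image $X'$ such that the pair $X',X'$ is normalized. Such an image is unique up to orthogonal maps. The function $\eta$ is continuous and vanishes exactly on ellipsoids.

Suppose that $X\in\mathcal A$ and $\eta(X)>0$. Finitely many Steiner symmetrizations bring $X$ as close to a ball as we wish \cite[Section 10.3]{Sch}. By Lemma \ref{lem:steiner}, they can be carried out along a continuous path in $\mathcal A$. So we may assume that $0<\eta(X)<\eta_n$ and $X=X'$.

The corresponding pairs $K_j,L_j$ can be normalized by translations tending to $0$ and a common linear map tending to the identity. Theorem \ref{thm:local} then gives, for large $j$,
$$
|E_{\theta_j}(K_j,L_j)|\geq|E_{\theta_j}(B,B)|+c\,r_j^2\|\rho_X-1\|^2,
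$$
which contradicts \eqref{eq:A}.
\end{proof}

\section{Brunn--Minkowski inequality for $\theta$-convolution bodies}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By affine invariance, translates of one ellipsoid give equality. If the theorem fails, there are $\theta_j\to0$ and pairs $K_j,L_j$, not of this form, such that (dropping the index)
\begin{equation}\label{eq:contra}
|K+_\theta L|^{\frac1n}\leq b\,(v_K+v_L),\qquad\text{where }v_K=|K|^{\frac1n},\ v_L=|L|^{\frac1n}.
\end{equation}
We may assume that $|K|\geq|L|=\omega_n$. Put $\lambda=v_L/v_K$ and $K'=\lambda K$.

We first show that $K'$ and $L$ almost give equality in \eqref{eq:BM}. The function $h(t)=|K+_{t^n}L|^{1/n}$ is concave and non-increasing, and
$$
v_K^n\leq\frac{|K||L|}{M(K,L)}=\int_0^1h(t)^n\,nt^{n-1}\,dt\leq\frac{h(0)^n+h(1/2)^n}2 .
$$
Therefore
$$
h(0)^{n-1}\big(h(0)-h(1/2)\big)\leq2\big(h(0)^n-v_K^n\big)\leq2n\,h(0)^{n-1}\big(h(0)-v_K\big).
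$$
By concavity, $h(0)-h(t)\leq4nt\,(h(0)-v_K)$ for $t\leq\frac12$. With $t=\theta^{1/n}$, inequality \eqref{eq:contra} now yields
$$
(1-4n\theta^{1/n})\big(|K+L|^{\frac1n}-v_K\big)\leq v_L .
$$
Since $K+L=(K'+L)+(1-\lambda)K$, it follows from \eqref{eq:BM} that
$$
|K'+L|^{\frac1n}\leq|K+L|^{\frac1n}-(v_K-v_L)\leq(2+o(1))\,v_L .
$$

After translations and a common volume preserving linear map, John's theorem allows us to assume that $cB\subseteq L\subseteq CB$ and $0\in K'$. The bodies $K'$ are then uniformly bounded, since $|K'+L|$ is bounded. Along a subsequence, $K'$ and $L$ converge to bodies of volume $\omega_n$ that give equality in \eqref{eq:BM}. These are translates of each other, so we may assume that $K',L\to X$. In particular, $E_\theta(K',L)$ is non-empty for large $j$.

We have $K'+(1-\lambda)x\subseteq K$ for all $x\in K$, and $M(K,L)\leq\omega_n$. Hence
$$
K+_\theta L\supseteq E_\theta(K',L)+(1-\lambda)K .
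$$
By \eqref{eq:BM} and \eqref{eq:contra},
\begin{equation}\label{eq:last}
|E_\theta(K',L)|^{\frac1n}\leq2b\,v_L-(1-b)(v_K-v_L)\leq|E_\theta(B,B)|^{\frac1n}.
\end{equation}
Thus $X\in\mathcal A$, and $X$ is an ellipsoid by Lemma \ref{lem:ell}. After normalization, $K'$ and $L$ converge to $B$. For large $j$, Theorem \ref{thm:local} and \eqref{eq:last} force $K'=L=B$ and $v_K=v_L$. So the original bodies were translates of one ellipsoid, a contradiction.
\end{proof}

In the plane, the lens has only two corners and Lemma \ref{lem:rim} fails. We exploit this by computing the second variation at the disc, as Haddad \cite{H} does for the maximization problem.

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Write $b_2(\theta)=\cos\alpha$ with $0<\alpha<\pi/2$, and let $u_\phi=(\cos\phi,\sin\phi)$. Fix an even $k\geq4$ and define $K_t$ by
$$
\rho_{K_t}(u_\phi)^2=1+2t\cos k\phi.
$$
For small $t$, this is a symmetric convex body of area $\pi$, so $M(K_t,K_t)=\pi$.

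For $\beta$ near $\alpha$ and $z=2\cos\beta\,u_\phi$, the boundaries of $K_t$ and $z-K_t$ cross transversally at two points. Hence $g_{K_t,K_t}(z)$ is smooth in $(t,\beta,\phi)$. It equals $g_0+tg_1+t^2g_2+O(t^3)$, where
\begin{gather*}
g_0=2\beta-\sin2\beta,\qquad g_1=\frac{4\sin k\beta}k\cos k\phi,\\
g_2=(p_+^2+p_-^2)\cot2\beta+\frac{2p_+p_-}{\sin2\beta},\qquad p_\pm=\cos k(\phi\pm\beta).
\end{gather*}
To see this, expand the product of the two characteristic functions around those of $B$ and $z-B$. The centered circle of radius $1+y$ meets $z-B$ in an arc of half-angle $\beta+y\cot2\beta+O(y^2)$, which gives $g_1$ and the first term of $g_2$. The product of the two perturbations gives, to leading order, a parallelogram of signed area $t^2p_+p_-/\sin2\beta$ at each corner.

Regard $J=\cos^2\beta$, $g_1$ and $g_2$ as functions of $g_0$, and use primes for derivatives in $g_0$. Since $dg_0/d\beta=4\sin^2\beta$, we have $J'=-\frac12\cot\beta$. Solving $g_{K_t,K_t}(z)=\theta\pi$, we find that the value of $\cos^2\beta$ on the boundary of $K_t+_\theta K_t$ is
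$$
J-tJ'g_1+t^2\big(\tfrac12(J'g_1^2)'-J'g_2\big)+O(t^3),
$$
with all terms evaluated at $\beta=\alpha$. Put $m_k=\frac{\sin k\alpha}{k\sin\alpha}$. Averaging over $\phi$,
$$
\frac{|K_t+_\theta K_t|}{4\pi}=\cos^2\alpha+\frac{Q_k}{2\sin^2\alpha}\,t^2+O(t^3),
$$
where
\begin{align*}
Q_k&=\big(m_k-\cos(k-1)\alpha\big)\big(m_k-\cos(k+1)\alpha\big)\\
&=\frac{k^2-4}4\,(m_{k-2}-m_k)(m_k-m_{k+2}).
\end{align*}
It remains to find an even $k\geq4$ with $Q_k<0$.

If $\alpha/\pi$ is irrational, let $k\to\infty$ through even numbers with $\cos k\alpha\to0$. Then $Q_k\to-\sin^2\alpha<0$.

If $\alpha/\pi$ is rational, the sequence $\sin k\alpha$, $k=2,4,\dots$, is periodic. It takes both signs and has no two consecutive zeros. The equation $m_k=m_{k+2}$ reads $(k+2)\sin k\alpha=k\sin(k+2)\alpha$, so it has at most one solution in each residue class modulo the period. Thus consecutive terms of $m_2,m_4,\dots$ are eventually distinct. As this sequence changes sign infinitely often, it has a strict local extremum at some $k\geq4$, and there $Q_k<0$.
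\end{proof}

\end{document}
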